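\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\let\eps\varepsilon
\let\rho\varrho
\let\phi\varphi
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vol}{\operatorname{vol}}

\title{Packing trees into $k$-chromatic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tree packing conjecture of Gy\'arf\'as asserts that any trees
$T_2,\dots,T_k$, where $T_i$ has $i$ vertices, pack into $K_k$. Gerbner,
Keszegh, and Palmer conjectured that they pack into every $k$-chromatic graph,
and even into every graph of minimum degree at least $k-1$. We prove both
statements for all large $k$ and all trees of maximum degree at most
$k^{1/60}$. The bound $k-1$ is best possible.

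For trees of small polynomial degree we also obtain an approximate version of
their strongest conjecture, which asks only for average degree $k-1$.
\end{abstract}

\maketitle

\section{Introduction}

A family of graphs \emph{packs} into a graph $G$ if $G$ contains edge-disjoint
copies of its members. By a \emph{$k$-sequence} we mean a sequence of trees
$T_2,\dots,T_k$ in which $T_i$ has $i$ vertices. The tree packing conjecture of
Gy\'arf\'as~\cite{GL} states that every $k$-sequence packs into $K_k$. For
trees of bounded degree it was proved approximately by B\"ottcher, Hladk\'y,
Piguet, and Taraz~\cite{BHPT}, and exactly for large $k$ by Joos, Kim, K\"uhn,
and Osthus~\cite{JKKO}. The degree bound was later relaxed as follows.

\begin{theorem}[Allen, B\"ottcher, Clemens, Hladk\'y, Piguet, Taraz~\cite{ABCHPT}]
There is $c>0$ such that, for all large $k$, every $k$-sequence of trees with
maximum degree at most $ck/\log k$ packs into $K_k$. \qed
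\end{theorem}

A single tree on $k$ vertices does not need a complete host, since it can be
embedded greedily into any graph of minimum degree $k-1$. In 2012 Gerbner,
Keszegh, and Palmer proposed that such a graph always has room for all the
smaller trees as well.

\begin{conjecture}[Gerbner, Keszegh, Palmer~\cite{GKP}]\label{conj}
Every $k$-sequence packs into every graph $G$ that
\begin{enumerate}
\item[(a)] is $k$-chromatic, or
\item[(b)] has minimum degree at least $k-1$, or
\item[(c)] has average degree at least $k-1$.
\end{enumerate}
\end{conjecture}

A $k$-chromatic graph has a subgraph of minimum degree at least $k-1$. So (c)
implies (b), (b) implies (a), and (a) implies the conjecture of Gy\'arf\'as.
In~\cite{GKP} part~(a) is proved when all but three of the trees are stars, and
part~(b) when the order of $G$ is very large compared with $k$. We prove (a)
and (b) in all hosts, for large $k$ and trees of polynomially bounded degree.

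\begin{theorem}\label{thm:main}
There is $k_0$ such that for all $k\ge k_0$ the following holds. Every
$k$-sequence of trees with maximum degree at most $k^{1/60}$ packs into every
graph of minimum degree at least $k-1$, and hence into every $k$-chromatic
graph.
\end{theorem}

The graph $K_{k-1}$ shows that $k-1$ cannot be lowered. For part~(c) our method
gives the asymptotically correct bound.

\begin{theorem}\label{thm:avg}
For every $\eps>0$ there are $c>0$ and $k_0$ such that for all $k\ge k_0$ every
$k$-sequence of trees with maximum degree at most $k^c$ packs into every graph
of average degree at least $(1+\eps)k$.
\end{theorem}

As far as we know, both theorems are new already for trees of bounded degree.
The exact results in~\cite{ABCHPT,JKKO} need a quasirandom host. Approximate
packings are known for bounded degree trees in almost regular graphs of density
above $1/2$, by Condon, Kim, K\"uhn, and Osthus~\cite{CKKO}, and for paths in
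regular graphs, by Montgomery, M\"uyesser, Pokrovskiy, and Sudakov~\cite{MMPS}.
The hosts in Conjecture~\ref{conj} may be far from regular, and their order
may be anything from $k$ upwards.

We remark that we do not prove Conjecture~\ref{conj} for trees of arbitrary
degree, nor part~(c) in its exact form. Moreover, for almost complete hosts we
quote~\cite{ABCHPT}. The new work lies in the hosts that are not almost
complete and have fewer than $2k$ vertices.

Our approach resembles an idea of B\"ottcher, Heinig, and Taraz~\cite{BHT}. To
embed a graph whose small pieces may be unbalanced, they send the pieces to
random places, chosen in proportion to their capacity. The imbalances then
average out, and a few linking vertices join pieces that land far apart. We use
the random walk of $G$ where they use a cycle in a reduced graph.
Averaging over small pieces of a tree prevents any vertex of $G$ from being
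overloaded, and short linking paths ensure that all edges of $G$ are used at
the same rate. Self-avoiding walks were used to embed trees by Sudakov and
Vondr\'ak~\cite{SV}, and random embeddings were used to pack them by Ferber and
Samotij~\cite{FS}. The rule by which we rescale the probabilities of unused
vertices and edges is adapted from work of Blikstad, Svensson, Vintan, and
Wajc~\cite{BSVW} on online edge colouring.

Section~\ref{sec:tools} collects our tools. In Section~\ref{sec:proof} we
deduce both theorems from a lemma for the host and a lemma for the trees, which
are proved in Sections~\ref{sec:G} and~\ref{sec:T}.

\section{Trees, walks, and martingales}\label{sec:tools}

\subsection{Embedding and packing trees}

An $n$-vertex graph with $p\binom n2$ edges is \emph{$(\xi,\ell)$-quasirandom}
if every set $S$ of at most $\ell$ vertices has $(1\pm\xi)p^{|S|}n$ common
neighbours. We need the following case of the packing theorem for quasirandom
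hosts in~\cite{ABCHPT}. For trees of bounded degree it also follows
from~\cite{JKKO}.

\begin{theorem}[\cite{ABCHPT}]\label{thm:quasi}
There are $c,\xi>0$ and $\ell,n_0\in\mathbb N$ with the following property. Let
$G$ be a $(\xi,\ell)$-quasirandom graph with $n\ge n_0$ vertices and at least
$n^2/3$ edges. Consider a family of trees with at most $e(G)$ edges in total,
each with at most $n$ vertices and maximum degree at most $cn/\log n$. If at
least $3n/5$ of the trees have between $n/10$ and $9n/10$ vertices, then the
family packs into $G$. \qed
\end{theorem}

\begin{theorem}[Havet, Reed, Stein, Wood~\cite{HRSW}]\label{thm:hrsw}
There is $\gamma\in(0,\frac12]$ such that every graph with minimum degree at
least $(1-\gamma)m$ and maximum degree greater than $m$ contains every tree with
$m$ edges. \qed
\end{theorem}

We also use the Erd\H os--S\'os conjecture. It was proved in 2026 by a short
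counting argument which, to our recollection, is due to the AI system GPT-6
Astra (see Reed and Stein~\cite{RS} for the dense case). Having no refereed
source to quote, we reproduce that argument from memory. It is not ours.

\begin{theorem}\label{thm:es}
An $n$-vertex graph $G$ with more than $(t-2)n/2$ edges contains every tree on
$t\ge2$ vertices.
\end{theorem}

\begin{proof}
A \emph{flag} is an ordering $v_1,\dots,v_n$ of $V(G)$ together with an index
$i$ such that $v_1v_i\in E(G)$. There are $2e(G)(n-1)!$ flags. For a rooted
tree $T$, a flag is \emph{$T$-good} if $G[\{v_1,\dots,v_i\}]$ contains a copy of
$T$ rooted at $v_1$. Let $b(T)$ count the flags that are not $T$-good. It
suffices to prove $b(T)\le(t-2)n!$ for all rooted trees on $t$ vertices. This
is clear for $t=2$, and we use induction.

Suppose that the root is a leaf. Delete it to obtain $T'$, rooted at its
neighbour. Take a $T'$-good flag whose index is not the least $T'$-good index of
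its ordering. Then a rooted copy of $T'$ avoids $v_i$, so exchanging $v_1$ and
$v_i$ gives a $T$-good flag. This map is injective, so $b(T)\le b(T')+n!$.

Otherwise $T$ is the union of smaller rooted trees $T'$ and $T''$ that share only
the root. Consider a flag that is $T'$-good but not $T$-good, and let $h\le i$ be
the least $T'$-good index of its ordering. At most $n!$ such flags have $h=i$. If
$h<i$, write the ordering as $(v_1,A,B,C)$, where $A$ ends in $v_h$ and $B$ ends
in $v_i$. The ordering $(v_1,B,A,C)$ with index $1+|B|$ is a flag that is not
$T''$-good. This map is injective: $A$ is the shortest segment following $B$
that ends in a neighbour of $v_1$ and, together with $v_1$, contains a copy of
$T'$ rooted at $v_1$. Hence $b(T)\le b(T')+n!+b(T'')\le(t-2)n!$.
\end{proof}

The greedy use of this statement for packing trees goes back to
Bollob\'as~\cite{Bol}; see also~\cite{GKP}.

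\begin{proposition}\label{prop:greedy}
Let $G$ have $n$ vertices and average degree at least $k-1$, let $T_2,\dots,T_k$
be a $k$-sequence, and let $i\le\min\{k,n-k+1\}$. Then every packing of
$T_{i+1},\dots,T_k$ into $G$ extends to the whole sequence. In particular, every
$k$-sequence packs into $G$ if $n\ge2k-1$.
\end{proposition}

\begin{proof}
The trees already packed have $(k-i)(k+i-1)/2\le(k-i)n/2$ edges, so at least
$(i-1)n/2$ edges are unused. By Theorem~\ref{thm:es} these contain $T_i$. Now
repeat with $i-1$.
\end{proof}

\subsection{Random walks and martingales}

For a graph $G$ without isolated vertices let $P$ be the transition matrix of
the simple random walk, so $P(x,y)=1/\deg(x)$ for $xy\in E(G)$. Its stationary
distribution is $\pi(x)=\deg(x)/(2e(G))$. For a matrix $Q$ and a function $f$ we
write $Qf(x)=\sum_yQ(x,y)f(y)$. We use Cheeger's inequality (see~\cite{LP}): if
every vertex set $W$ satisfies
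$e(W,\overline W)\ge\Phi\min\{\vol W,\vol\overline W\}$, where $\vol$ is the sum
of the degrees, then the second largest eigenvalue of $P$ is at most
$1-\Phi^2/2$.

With $n$ the order of the host, call a martingale \emph{short} if it has at
most $n$ steps, each of absolute value at most $n^{1/5}$. The next statement is
the Azuma--Hoeffding inequality (see~\cite{AS}), applied to a stopped
martingale.

\begin{proposition}\label{prop:azuma}
With probability at least $1-2\exp(-n^{1/10}/32)$, a short martingale stays
within $n^{3/4}/4$ of its initial value at all times. \qed
\end{proposition}

\section{The proof of the main theorem}\label{sec:proof}

Our random packing needs two properties of the host. The walk must be able to
reach every vertex in a few steps, and after these steps no vertex may be hit
with probability as large as $1/k$.

\begin{definition}[spread]
Let $G$ have $n$ vertices and put $\lambda:=n^{1/20}$. We call $G$
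\emph{$(j,k)$-spread} if $\delta(G)\ge n/5$ and
\[
\frac1{\lambda n}\le P^j(x,y)\le\frac{1-1/\lambda}{k}
\qquad\text{for all }x,y\in V(G).
\]
\end{definition}

The first lemma, proved in Section~\ref{sec:G}, finds such hosts.

\begin{lemma}[Lemma for $G$]\label{lem:G}
For all $\alpha,\gamma,\eps\in(0,1)$ there is $j\ge3$, depending only on $\eps$,
such that the following holds for all large $k$ and all $n$-vertex graphs $G$.
\begin{enumerate}
\item[(G1)] If $\delta(G)\ge k-1$ and
$(1+\alpha)k\le n\le2k-\frac13\gamma k^{59/60}$, then $G$ has a $(3,k)$-spread
spanning subgraph with at least $(1+\frac\alpha2)k^2/2$ edges.
\item[(G2)] If $n<2k$, and $G$ has average degree at least $(1+\eps)k$ but no
proper induced subgraph of $G$ does, then $G$ is $(j,k)$-spread.
\end{enumerate}
\end{lemma}

The second lemma, proved in Section~\ref{sec:T}, packs trees into them almost
perfectly. The host need not be close to regular, and the order of the trees
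may exceed its minimum degree.

\begin{lemma}[Lemma for the trees]\label{lem:T}
For every $j\ge3$ there is $n_0$ such that the following holds for all
$n\ge n_0$ and all $k$. Let $G$ be a $(j,k)$-spread graph on $n$ vertices and
$\lambda:=n^{1/20}$. Consider at most $n$ trees, each with at most $k$ vertices
and maximum degree at most $\lambda^{1/j}$, with at most $(1-1/\lambda)e(G)$
edges in total. Then these trees pack into $G$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\xi$ and $\ell$ from Theorem~\ref{thm:quasi} and $\gamma$ from
Theorem~\ref{thm:hrsw}. Choose $\alpha>0$ sufficiently small in terms of $\xi$
and $\ell$, let $k$ be large, and put $\Delta:=k^{1/60}$. Let $G$ have $n$
vertices and $\delta(G)\ge k-1$. By Proposition~\ref{prop:greedy} we may assume
that $k\le n\le2k-2$. Put $r:=2k-n$.

\smallskip
{\sl Case 1: $n\le(1+\alpha)k$.}
Here $\delta(G)\ge(1-2\alpha)n$. So $G$ has density at least $1-2\alpha$, and
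any set of at most $\ell$ vertices has at least $(1-2\alpha\ell)n$ common
neighbours. By the choice of $\alpha$, the graph $G$ is
$(\xi,\ell)$-quasirandom. The trees have $\binom k2\le(k-1)n/2\le e(G)$ edges,
and at least $3n/5$ of them have order between $n/10$ and $9n/10$. Hence
Theorem~\ref{thm:quasi} applies.

\smallskip
{\sl Case 2: $n>(1+\alpha)k$ and $r\ge\gamma k/(3\Delta)$.}
Take the subgraph given by~(G1). Since $\Delta\le n^{1/60}$,
Lemma~\ref{lem:T} with $j=3$ packs the whole sequence into it.

\smallskip
{\sl Case 3: $r<\gamma k/(3\Delta)$.}
Embed $T_k$ greedily, and choose distinct vertices $z_1,\dots,z_{r-1}$ outside
its image. This is possible as $n-k\ge r$. For $i=r-1,r-2,\dots,1$, in this
order, we embed $T_{k-i}$ into the graph $G_i$ formed by the edges of
$G-\{z_1,\dots,z_{i-1}\}$ that are unused so far. No tree embedded earlier
contains $z_i$. Hence $z_i$ has degree at least $k-i>e(T_{k-i})$ in $G_i$.
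Moreover,
\[
\delta(G_i)\ge k-1-r-r\Delta\ge(1-\gamma)k\,.
\]
So Theorem~\ref{thm:hrsw} provides the embedding. We have now packed
$T_{k-r+1},\dots,T_k$. As $k-r=n-k$, Proposition~\ref{prop:greedy} adds the
remaining trees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
We may assume that $\eps<1$. Take $j$ from Lemma~\ref{lem:G} and put
$c:=1/(20j)$. Pass to a smallest induced subgraph $G$ of the host with average
degree at least $(1+\eps)k$, and let $n>k$ be its order. If $n\ge2k-1$, use
Proposition~\ref{prop:greedy}. Otherwise $G$ is $(j,k)$-spread by~(G2) and has
at least $(1+\eps)k^2/2$ edges, so Lemma~\ref{lem:T} applies.
\end{proof}

\section{A subgraph of $G$ with a spread random walk}\label{sec:G}

In this section we prove the Lemma for $G$. For~(G1) we exploit that any two
vertices have many common neighbours, so that two steps of the walk reach the
non-neighbours of any given vertex. We first make sure that there are enough
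of these.

\begin{proof}[Proof of Lemma~\ref{lem:G}, part \textup{(G1)}]
Put $\theta:=\gamma/(6k^{1/60})$ and $\eta:=\theta/100$. Then $2k-n\ge\theta n$.
By deleting edges we may assume that no two vertices of degree at least $k$ are
adjacent. Let $U$ be the set of vertices of degree greater than $(1-\eta)n$.
Since $(1-\eta)n\ge k$, the set $U$ is independent, and hence $|U|<\eta n$.

For each $u\in U$ in turn, delete $\lceil\eta n\rceil$ edges from $u$ to
neighbours that have lost fewer than $5\eta^2n$ edges so far. This is possible:
at most $2\eta^2n^2$ edges are deleted altogether, so at most $2n/5$ neighbours
are ever excluded. The resulting graph $G'$ has maximum degree at most
$(1-\eta)n$ and minimum degree
\[
d\ge k-6\eta^2n\ge(1-12\eta^2)k\,.
\]
Thus $e(G')\ge dn/2\ge(1+\frac\alpha2)k^2/2$. Any two vertices of $G'$ have at
least $2d-n\ge\theta n/2$ common neighbours, so the walk on $G'$ satisfies
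$P^2(x,y)\ge\theta/(2n)$ for all $x$ and $y$. Averaging over a first step gives
$P^3(x,y)\ge\theta/(2n)$. On the other hand, at least $\eta n$ vertices lie
outside $N(y)$, and therefore
\[
P^3(x,y)\le\frac1d\sum_{z\in N(y)}P^2(x,z)
\le\frac{1-\eta\theta/2}{(1-12\eta^2)k}\le\frac{1-\eta\theta/4}{k}\,.
\]
As $\eta\theta/4$ has order $k^{-1/30}$ and $\lambda\ge k^{1/20}$, the graph $G'$
is $(3,k)$-spread.
\end{proof}

For~(G2) we show that the walk is close to stationary after a bounded number of
steps.

\begin{proof}[Proof of Lemma~\ref{lem:G}, part \textup{(G2)}]
Put $d:=(1+\eps)k$, so that $(1+\eps)n/2\le d<n$. By minimality, every non-empty
proper vertex set $S$ meets more than $d|S|/2$ edges. It follows that
$\delta(G)>n/4$ and that
\begin{equation}\label{eq:cut}
e(S,\overline S)\ge\tfrac12|S|(d-|S|)\ge\tfrac14\eps n|S|
\qquad\text{if }|S|\le n/2\,.
\end{equation}

Consider the graph on $V(G)\times\{0,1\}$ with edges $(x,0)(y,1)$ for all ordered
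pairs of adjacent vertices $x,y$ of $G$. Let $W$ be a set of at most $n$ of its
vertices. Partition $V(G)$ into sets $X$, $Y$, $B$, $R$ according to whether $W$
contains only $(x,0)$, only $(x,1)$, both, or neither. Then $|B|\le|R|$, and the
number of edges leaving $W$ is
\[
2e(X)+2e(Y)+e(X\cup Y,B\cup R)+2e(B,R)\,.
\]
If $|R|\ge\eps n/16$, then both $|R|$ and $n-|R|$ are at least $\eps|W|/16$. So
by~\eqref{eq:cut} this number is at least
$e(R,\overline R)\ge\eps^2n|W|/64$. Otherwise $|B\cup R|\le\eps n/8$, and
\[
e(X)+e(Y)\ge e(G)-\tfrac18\eps n^2-\tfrac14n^2\ge\tfrac18\eps n^2\,,
\]
which gives the same lower bound. Hence Cheeger's inequality applies to this
graph with $\Phi=\eps^2/64$. The eigenvalues of its walk are those of $P$ and
their negatives. So all eigenvalues of $P$ but the largest have absolute value
at most $\mu:=1-\eps^4/2^{13}$.

The matrix $A(x,y):=\sqrt{\deg(x)/\deg(y)}\,P(x,y)$ is symmetric and similar to
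$P$, and its row $x$ has squared norm $P^2(x,x)\le4/n$. Writing
$A^j=AA^{j-2}A$, we obtain for $j\ge3$ that
\[
|P^j(x,y)-\pi(y)|\le\sqrt{\deg(y)/\deg(x)}\cdot\mu^{j-2}\cdot\frac4n
\le\frac{8\mu^{j-2}}n\,.
\]
Choose $j\ge3$ with $8\mu^{j-2}\le\eps/8$. Since $1/(4n)\le\pi(y)\le1/d$, we get
\[
\frac1{8n}\le P^j(x,y)\le\frac{1+\eps/8}{d}\le\frac{1-\eps/4}k\,.\qedhere
\]
\end{proof}

\section{Distributing the trees among the edges of $G$}\label{sec:T}

In this section we prove the Lemma for the trees. We embed the trees one after
the other and keep a weight on each edge. A used edge gets weight zero, and the
weight of an unused edge grows so that its expectation stays the same. Within
one tree we treat the vertices of $G$ in the same way.

Throughout, $G=(V,E)$ is $(j,k)$-spread, $n$ is large, and
\[
\lambda:=n^{1/20},\quad\Delta:=\lambda^{1/j},\quad K:=2\lambda,\quad
\rho:=n^{-1/4}=\lambda^{-5},\quad L:=j\lceil\lambda^2\rceil\,.
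\]
Implicit constants depend only on $j$. Note that $k\le n$, that
$1/(5n)\le\pi(x)\le5/n$, and that $L\rho=O(\lambda^{-3})$.

For $v\in V$ and $i\in[j]$ put $f_{i,v}(y):=nP^i(y,v)$. Let $\cF$ consist of
these functions and the constant function $1$. All of them take values in
$[0,5]$, and $Pf_{i,v}=f_{i+1,v}$ for $i<j$. A \emph{weighting} is a map
$w\colon E\to[0,K]$, extended by zero to non-edges. Given $w$, put
\[
g_v(y):=n\,w(yv)/\deg(y)\in[0,5K]\,.
\]
We call $w$ \emph{fair} if
\begin{enumerate}
\item[(F1)] $\sum_yw(xy)f(y)=\deg(x)\,Pf(x)\pm\rho n$ for all $x\in V$ and
$f\in\cF$,
\item[(F2)] $\sum_yw(xy)g_v(y)=\deg(x)\,f_{2,v}(x)\pm\rho n$ for all distinct
$x,v\in V$.
\end{enumerate}
The weighting with value $1$ on every edge satisfies both conditions without
error. Our main task is to embed a single tree.

\begin{lemma}\label{lem:one}
Let $w$ be fair, and let $T$ be a tree with at most $k$ vertices and maximum
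degree at most $\Delta$. Then there is a random copy of $T$ in $G$ such that
\begin{enumerate}
\item[(T1)] each edge $e$ is used with probability at most
$\bigl(1+\frac1{2\lambda}\bigr)w(e)\,e(T)/e(G)$,
\item[(T2)] any two distinct edges with a common vertex are both used with
probability $O(\Delta K^6/n^2)$.
\end{enumerate}
\end{lemma}

\subsection{Balancing a tree locally}

Root $T$, and fix an order of its vertices in which each vertex comes after its
parent. We write $t^-$ for the parent of $t$. We build an embedding $\phi$ in
this order and maintain vertex weights $\sigma\colon V\to[0,\infty)$. The
current weights define
\[
Z(x):=\sum_yw(xy)\sigma(y)\qquad\text{and}\qquad
Q(x,y):=\frac{w(xy)\sigma(y)}{Z(x)}\,.
\]
We call $\sigma$ \emph{balanced} if
\begin{enumerate}
\item[(B1)] $\sigma(y)\le K$ for all $y\in V$,
\item[(B2)] $\bigl|\sum_yw(xy)(\sigma(y)-1)h(y)\bigr|\le\rho n$ for all $x\in V$
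and $h\in\cF\cup\{g_v:v\in V\}$.
\end{enumerate}
For balanced $\sigma$, conditions (F1), (F2), and (B2) give
\begin{gather}
Z(x)=(1\pm10\rho)\deg(x),\qquad Q(x,y)\le6K^2/n,\label{eq:Z}\\
Qg_v(x)=f_{2,v}(x)+O(\rho)\ \ (x\ne v),\qquad
Qf_{i,v}=f_{i+1,v}+O(\rho)\ \ (i<j).\label{eq:Q}
\end{gather}

The process is as follows. Map the root to a vertex chosen according to $\pi$.
Give this vertex weight $0$ and all others weight $1$. Now let $t$ be the next
vertex of $T$. If $\sigma$ is not balanced, we \emph{abort}, and nothing changes
afterwards. Otherwise put $q(y):=Q(\phi(t^-),y)$ and choose $\phi(t)$ according
to $q$. Then set $\sigma(\phi(t)):=0$, and replace $\sigma(y)$ by
$\sigma(y)/(1-q(y))$ for all other $y$.

Used vertices have weight $0$, so $\phi$ is injective. Unused vertices have
weight at least $1$. For distinct $y_1,\dots,y_r$, one step multiplies
$\prod_i\sigma(y_i)$ in expectation by
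$(1-\sum_iq(y_i))/\prod_i(1-q(y_i))$. Hence
\begin{equation}\label{eq:super}
\textstyle\prod_i\sigma(y_i)\text{ is a supermartingale, and each }\sigma(y)
\text{ is a martingale.}
\end{equation}

The danger is that the tree sends too many of its vertices towards one vertex
$v$, which would violate~(B1). A small piece of $T$ may well do so. As
in~\cite{BHT}, we show that the contributions of the pieces average out.

\begin{lemma}\label{lem:balance}
The process aborts with probability at most $1/n$.
\end{lemma}

\begin{proof}
For $x$ and $h$ as in~(B2), the sum $\sum_yw(xy)\sigma(y)h(y)$ is a martingale.
Its increment is the conditional expectation of $\zeta$ minus $\zeta$, where
$\zeta$ is the value of $w(xy)h(y)\sigma(y)/(1-q(y))$ at the chosen vertex $y$.
As $0\le\zeta\le10K^3$, this martingale is short.

Let $S$ be the set of vertices of $T$ of depth at least $j$. For $i\in[j]$ we cut
$S$ into pieces according to the ancestor at distance $i$. Let $m_i(t)$ be the
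size of the piece belonging to the ancestor $t$. Then
$m_i(t)\le\Delta^j=\lambda$ and $\sum_tm_i(t)\le k$. For $i<j$ we have $m_i(t)=0$
at the root, and $m_{i+1}(u)$ is the sum of $m_i(t)$ over the children $t$
of~$u$.

Fix $v\in V$, and put $h_1:=g_v$ and $h_i:=f_{i,v}$ for $2\le i\le j$. Summing
over the vertices $t$ embedded so far, define
\[
X_i:=\sum_tm_i(t)\,h_i(\phi(t))\quad(i\le j),\qquad
M_i:=X_i-\sum_tm_i(t)\,Q_th_i(\phi(t^-))\quad(i<j),
\]
where $Q_t$ is the matrix used to embed $t$. Each $M_i$ is a martingale that
starts at $0$ and has steps of size at most $5K\lambda$, so it is short.

We have defined $O(n^2)$ short martingales. By Proposition~\ref{prop:azuma}, with
probability at least $1-1/n$ none of them ever moves by more than $\rho n/4$. We
show that in this case $\sigma$ stays balanced. Condition~(B2) holds because
its left-hand side is at most $5K^2$ initially.

For~(B1), let $v$ be a vertex that is still unused. The step that embeds $s$
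decreases $1/\sigma(v)$ by
\[
\frac{q(v)}{\sigma(v)}=\frac{w(\phi(s^-)v)}{Z(\phi(s^-))}
=(1+O(\rho))\,\frac{g_v(\phi(s^-))}n\,.
\]
There are $O(\lambda)$ vertices $s$ outside $S$, and they contribute $O(\rho)$ in
total. Therefore
\[
1-1/\sigma(v)\le(1+O(\rho))X_1/n+O(\rho)\,.
\]
Since $v$ is unused, \eqref{eq:Q} gives
$Q_th_i(\phi(t^-))\le h_{i+1}(\phi(t^-))+O(\rho)$ for every embedded non-root
vertex $t$ and every $i<j$. Together with $M_i\le\rho n$, this yields
$X_i\le X_{i+1}+O(\rho n)$. Finally, $X_j\le(1-1/\lambda)n$ because $G$ is
$(j,k)$-spread. Thus $1/\sigma(v)\ge1/\lambda-O(\rho)\ge1/K$, as required.
\end{proof}

\subsection{Linking}

Each step of the process deviates slightly from the random walk, and in a deep
tree these errors could accumulate. We avoid this by treating the $L$ ancestors
of a vertex as linking vertices. They lead from an arbitrary starting point to
an almost stationary position.

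\begin{lemma}\label{lem:link}
If $\sigma$ is balanced, then $Q^L(x,v)\le(1+O(\rho))\sigma(v)\pi(v)$ for all
$x,v\in V$.
\end{lemma}

\begin{proof}
Let $\nu$ be the distribution proportional to $\sigma(v)Z(v)$. As
$\sigma(u)Z(u)Q(u,v)$ is symmetric in $u$ and $v$, we have $\nu Q=\nu$. By (F1)
and~\eqref{eq:Z},
\[
\sum_v\sigma(v)Z(v)=(1+O(\rho))\sum_{v,x}\sigma(v)w(vx)
=(1+O(\rho))\sum_xZ(x)=(1+O(\rho))\,2e(G)\,.
\]
Hence $\nu(v)=(1+O(\rho))\sigma(v)\pi(v)\le6\sigma(v)/n$.

By~\eqref{eq:Q} we have $Qg_v\ge f_{2,v}-O(\rho)-5\cdot\mathbf 1_{\{v\}}$, and
by~\eqref{eq:Z} we have $Q\mathbf 1_{\{v\}}\le\rho$. We apply $Q$ another
$j-2\ge1$ times and use~\eqref{eq:Q} to get
$Q^{j-1}g_v\ge f_{j,v}-O(\rho)\ge1/(2\lambda)$. Since
$Q(y,v)=(1+O(\rho))\sigma(v)g_v(y)/n$, it follows that
\[
Q^j(x,v)\ge\frac{\sigma(v)}{3\lambda n}\ge\frac{\nu(v)}{18\lambda}\,.
\]
So in every block of $j$ steps the chain restarts from its stationary
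distribution $\nu$ with probability $1/(18\lambda)$. As $L$ steps comprise at
least $\lambda^2$ blocks, $Q^L(x,v)\le\nu(v)+e^{-\lambda/18}$. If $v$ is unused,
then $\nu(v)\ge1/(6n)$ and the lemma follows. If $v$ is used, then
$Q^L(x,v)=0$.
\end{proof}

The weights change while the linking vertices are being embedded. The next
lemma shows that we may nevertheless compute with the old weights.

\begin{lemma}\label{lem:path}
Let $t_0,\dots,t_r$ be a path in $T$ with $t_i^-=t_{i-1}$ and $r\le L+1$.
Condition on the process up to and including the step that embeds $t_0$. Let
$\sigma_0$ be the weights at that time, and $v_0:=\phi(t_0)$. Then for all
$v_1,\dots,v_r\in V$, the probability that each $t_i$ gets mapped to $v_i$ is at
most
\[
(1+O(L\rho))\prod_{i=1}^r\frac{w(v_{i-1}v_i)\,\sigma_0(v_i)}{\deg(v_{i-1})}\,.
\]
\end{lemma}

\begin{proof}
We may assume that the $v_i$ are distinct. At any later time let $Y:=0$ if some
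$t_i$ has been mapped to a vertex other than $v_i$. Otherwise let $Y$ be the
product of
\[
(1+13\rho)\,w(v_{i-1}v_i)\,\sigma(v_i)/\deg(v_{i-1})
\]
over those $i$ for which $t_i$ is not yet embedded. We claim that $Y$ is a
supermartingale. For a step that embeds a vertex off the path, this follows
from~\eqref{eq:super}. The step that embeds $t_i$ makes $Y$ zero unless it
chooses $v_i$. By~\eqref{eq:Z} it does so with probability at most
$(1+11\rho)w(v_{i-1}v_i)\sigma(v_i)/\deg(v_{i-1})$. In that case the $i$th factor
disappears, and the product of the other factors grows by a factor of at most
$(1-6K^2/n)^{-r}\le1+\rho$. This proves the claim. Since $Y\ge0$, and $Y$ ends
at $1$ on the event in question, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Fix a non-root vertex $s$ of $T$ and an edge $xy$ of $G$. We claim that the
process maps $s^-$ to $x$ and $s$ to $y$ with probability at most
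\begin{equation}\label{eq:marg}
(1+O(L\rho))\,\frac{w(xy)}{2e(G)}\,.
\end{equation}

Suppose first that $s$ has depth at most $L$. Apply Lemma~\ref{lem:path} to the
path from the root to $s$, where $\sigma_0\le1$. By~(F1),
\[
\sum_u\pi(u)\frac{w(uv)}{\deg(u)}\le(1+5\rho)\pi(v)\qquad\text{for all }v\in V.
\]
Summing successively over the images of the vertices above $s^-$ now
gives~\eqref{eq:marg}.

Otherwise let $t_0$ be the ancestor of $s$ at distance $L+1$, and condition as in
Lemma~\ref{lem:path}. If $\sigma_0$ is not balanced, then $s$ is never embedded.
If it is, let $Q_0$ be the matrix it defines. By~\eqref{eq:Z} we have
$w(uv)\sigma_0(v)/\deg(u)\le(1+10\rho)Q_0(u,v)$. So by Lemmas~\ref{lem:path}
and~\ref{lem:link} the conditional probability is at most
\[
(1+O(L\rho))\,Q_0^L(v_0,x)\,\frac{w(xy)\sigma_0(y)}{\deg(x)}
\le(1+O(L\rho))\,\sigma_0(x)\sigma_0(y)\,\frac{w(xy)}{2e(G)}\,.
\]
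By~\eqref{eq:super} the expectation of $\sigma_0(x)\sigma_0(y)$ is at most $1$,
and again we obtain~\eqref{eq:marg}.

Our random copy is the outcome of the process, conditioned on not aborting. By
Lemma~\ref{lem:balance} this multiplies probabilities by at most
$(1-1/n)^{-1}$. Summing~\eqref{eq:marg} over $s$ and over both directions of the
edge gives~(T1), since $L\rho=O(\lambda^{-3})$. For~(T2), note that $T$ has at
most $2\Delta n$ directed paths with two edges. By~\eqref{eq:Z}, the process maps
each of them onto three prescribed vertices with probability at most
$(6K^2/n)^3$.
\end{proof}

\subsection{The proof of the Lemma for the trees}

It remains to show that repeated use of Lemma~\ref{lem:one} keeps the weighting
fair.

\begin{proof}[Proof of Lemma~\ref{lem:T}]
Start with $w=1$ on $E$, and consider the trees in turn. If $w$ is not fair, we
stop. Otherwise we choose a random copy of the next tree $T$ as in
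Lemma~\ref{lem:one}. Let $I(e)$ indicate that this copy uses $e$, and let $p(e)$
be the probability of this, given the previous copies. We replace $w(e)$ by
\[
w(e)\,\frac{1-I(e)}{1-p(e)}=w(e)+D(e),\quad\text{where }
D(e):=\frac{w(e)}{1-p(e)}\bigl(p(e)-I(e)\bigr).
\]
Since $e(G)\ge n^2/10$, (T1) gives $p(e)\le20K/n$. Used edges have weight zero,
so by~(T1) the copies are edge-disjoint. As long as $e$ is unused, $1/w(e)$
decreases in each round by
$p(e)/w(e)\le(1+\frac1{2\lambda})e(T)/e(G)$. These decrements sum to at most
\[
\Bigl(1+\frac1{2\lambda}\Bigr)\Bigl(1-\frac1\lambda\Bigr)\le1-\frac1K\,.
\]
Hence we always have $w(e)/(1-p(e))\le K$, and $w$ remains a weighting.

Each $D(e)$ has conditional expectation zero, and a copy uses at most $\Delta$
edges at any vertex. So the left-hand side of~(F1) is a martingale with at most
$n$ steps of size at most $5K\Delta$. It is therefore short.

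The left-hand side of~(F2) is $\sum_y\frac n{\deg(y)}w(xy)w(yv)$. In one round it
changes by
\[
\sum_y\frac n{\deg(y)}\bigl(w(xy)D(yv)+D(xy)w(yv)\bigr)
+\sum_y\frac n{\deg(y)}D(xy)D(yv)\,.
\]
The first sums are the steps of a martingale and have size at most
$10K^2\Delta$, so this martingale is short. The second sum has absolute value at
most
\[
5K^2\sum_y\bigl(p(xy)+I(xy)\bigr)\bigl(p(yv)+I(yv)\bigr)\le O(K^4/n)+5K^2N\,,
\]
where $N\le\Delta$ counts the vertices $y$ for which the copy contains both $xy$
and $yv$. By~(T2) the conditional expectation of $N$ is $O(\Delta K^6/n)$. Over
all rounds, the second sums therefore contribute at most
$O(\Delta K^8)=O(n^{5/12})$ plus the value of another short martingale starting
at $0$.

By Proposition~\ref{prop:azuma}, with positive probability none of these
$O(n^2)$ martingales ever moves by more than $\rho n/4$. Then (F1) and (F2) hold
after every round. So we never stop early, and all trees are packed.
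\end{proof}

\section{Concluding remarks}

\noindent
{\bf Larger degrees.}
We have not optimised the exponent $1/60$. The degree bound is used to keep the
pieces in Lemma~\ref{lem:balance} small, to keep the weighting fair, and to
preserve the minimum degree in Case~3 of the main proof. It would be
interesting to reach the bound $ck/\log k$ of~\cite{ABCHPT}. Removing the bound
altogether would prove the conjecture of Gy\'arf\'as for large~$k$.

\smallskip

\noindent
{\bf Average degree.}
By Proposition~\ref{prop:greedy}, part~(c) of Conjecture~\ref{conj} holds exactly,
and for all trees, in hosts with at least $2k-1$ vertices. For smaller hosts we
only have Theorem~\ref{thm:avg}. One obstacle to an exact version is a host on
$(1+o(1))k$ vertices, a few of which miss a constant proportion of their
possible edges. Such a host is not quasirandom, and almost all of its edges
must be used.

\end{document}
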